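\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheoremstyle{num}{\bigskipamount}{\medskipamount}{\itshape}{}{\bfseries}{.}{.5em}{(\thmnumber{#2})\ \thmname{#1}}
\theoremstyle{num}
\newtheorem{The}{Theorem}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

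\begin{document}

\begin{center}
{\Large Optimal Bounds for All Causal Localizations\\[2mm] of the Massive Scalar Boson}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Castrigiano proved that $|K|\le K_{3/2}$ for every causal kernel $K$, that is, for every positive operator valued localization (POL) of the massive scalar boson which comes from a conserved covariant current. We classify these kernels completely. They are the unique mixtures of an explicit one-parameter family, and their conjectured description is false. We then drop the hypothesis of a covariant current and assume only the causality condition CC. We give a necessary and sufficient criterion for CC and prove that the kernel of every causal POL satisfies $|K|\le C K_{1/4}$ with an absolute constant. The exponent $1/4$ is optimal. In particular there are causal POL without a covariant current, and $K_{3/2}$ does not bound them. Finally, for every causal POL and every state, the probability of localization in a ball of radius $\delta$ is at most $C\sqrt{m\delta}$. This exponent is optimal too. Hence no causal POL of the massive scalar boson is separated.
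\end{abstract}

\section{Introduction}

A positive operator valued localization (POL) assigns to each region $\Delta$ of a spacelike hyperplane an operator $T(\Delta)$, whose expectation value is the probability of finding the particle in $\Delta$. It is assumed to be Poincar\'e covariant. It is called \emph{causal} if
\begin{equation}
T(\Delta)\le T(\Delta_\sigma)\tag{CC}
\end{equation}
for every region $\Delta$ and every spacelike hyperplane $\sigma$. Here $\Delta_\sigma$ consists of the points of $\sigma$ that are causally related to a point of $\Delta$ \cite{C17}.

For the scalar boson of mass $m$, a POL is described by a positive definite kernel $K$ on momentum space. Put $m=1$ and $\epsilon(p)=\sqrt{1+|p|^2}$. The POL that come from a conserved covariant current are those with a kernel
\begin{equation}\label{Kg}
K[g](k,p)=\frac{\epsilon(k)+\epsilon(p)}{2\sqrt{\epsilon(k)\epsilon(p)}}\;g\big(\epsilon(k)\epsilon(p)-kp\big),
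\end{equation}
where $g$ is real and continuous with $g(1)=1$. If $K[g]$ is positive definite it is called a \emph{causal kernel}. Write $K_r=K[g_r]$ for $g_r(t)=2^r(1+t)^{-r}$. Gerlach, Gromes, Petzold \cite{GGP} and Henning, Wolf \cite{HW} found the causal kernels $K_r$, $r\ge 3/2$. Castrigiano \cite{C23}, building on Moretti \cite{M23}, showed that every causal kernel defines a causal POL. His main theorem is that $|K|\le K_{3/2}$ for all causal kernels $K$.

Three questions are left open in \cite[secs.\,1, 18]{C23}. The first is to find all causal kernels. They are conjectured there to be the products $K_rG$ with $r\ge3/2$ and $G$ a normalized Lorentz invariant positive definite kernel. The second is whether every causal POL has a causal kernel. This is expected there on the basis of a communication by R.\,F.\,Werner. The third is whether the POL with kernel $K_{3/2}$ is \emph{separated}, which means $\|T(B)\|=1$ for all open balls $B$.

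Later work extended the POL with causal kernel to Cauchy surfaces \cite{DM} and to achronal sets \cite{CDM25}. To our knowledge the three questions have remained open, and the recent paper \cite[sec.\,1]{CDM26} records that separateness is not known for the scalar boson. The localizations built from the stress-energy tensor in \cite{M23} also satisfy CC, but they depend on an additional timelike vector and so are not covariant POL in the present sense.

We answer all three questions. By (\ref{class}) the causal kernels are exactly
\[
K_{3/2}\int_{[0,\infty[}\frac{\cos\lambda\kappa+2\lambda\coth(\kappa/2)\sin\lambda\kappa}{1+4\lambda^2}\dd\mu(\lambda),
\qquad \cosh\kappa=\epsilon(k)\epsilon(p)-kp,
\]
with a unique probability measure $\mu$. This contains the main theorem of \cite{C23} and disproves the conjectured description.

Our main result concerns \emph{all} causal POL. By (\ref{upper}) and (\ref{examples}), their kernels satisfy
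\[
|K|\le C\,K_{1/4}
\]
with an absolute constant $C$, while for each $r>1/4$ there is a causal POL for which $K/K_r$ is unbounded. So the answer to the second question is negative, and $1/4$ is the exact exponent that replaces $3/2$ when only CC is assumed. The third question has a negative answer for every causal POL, since by (\ref{balls})
\[
\|T(B_\delta)\|\le C\sqrt{\delta}
\]
for balls of radius $\delta$. The exponent $1/2$ is optimal. Within the class of causal kernels the optimal exponent is $2$.

Several tools are borrowed. The sufficiency half of our criterion for CC adapts the conserved current argument of \cite{M23,C23} to currents that depend on the hyperplane. The classification uses the Abel transform of hyperbolic space \cite{Ko} to reach the one-dimensional problem solved in \cite[sec.\,12]{C23}. The form $S$ in sec.\,\ref{secN} is the stress-energy form used by Terno \cite{T14} and Moretti \cite{M23}. The measure $\nu$ there is the transverse density of light-front physics \cite{So,Bu}.

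The article is arranged as follows. Section \ref{secP} fixes the setting, section \ref{secC} proves the criterion for CC, and section \ref{secK} classifies the causal kernels. Sections \ref{secN} and \ref{secU} prove the bound by $K_{1/4}$. Section \ref{secE} constructs the examples, using an estimate proved in the appendix. Section \ref{secB} treats small balls, and section \ref{secD} is a discussion.

\section{POL and their densities}\label{secP}

We identify $p\in\R^3$ with the point $\fp=(\epsilon(p),p)$ of the mass shell $\cO$. This is hyperbolic $3$-space, with volume element $\mathrm do=\mathrm d^3p/\epsilon(p)$. A dot denotes the Minkowski product, and Lorentz transformations are proper orthochronous. Let $V_+$ be the open forward cone, $\fe=(1,0,0,0)$, and $\fl_e=(1,e)$ for $e\in S^2$. For a pair $k,p$ enclosing the angle $\theta$ we write
\[
\epsilon=\epsilon(k),\quad \epsilon'=\epsilon(p),\quad \fP=\fk+\fp,\quad \fq=\fk-\fp,\quad t=\fk\cdot\fp=\cosh\kappa,\quad c=\cosh\tfrac\kappa2 .
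\]
Thus $\fP\cdot\fP=4c^2$, $\fP\cdot\fq=0$ and $g_r(t)=c^{-2r}$. The constants in $\lesssim$ and $O(\cdot)$ never depend on the POL. They may depend on an exponent $s$ when one is present.

We use two results of \cite{C23}. First \cite[secs.\,3, 6, 7]{C23}, the POL of the massive scalar boson are given on $\{0\}\times\R^3$ by
\[
\langle\phi,T(\Delta)\phi\rangle=(2\pi)^{-3}\int_\Delta\iint K(k,p)\,\e^{\I(p-k)x}\,\overline{\phi(k)}\phi(p)\dd^3k\dd^3p\dd^3x ,
\]
and elsewhere by covariance. Here $K$ runs through the measurable rotation invariant positive definite kernels on $\R^3\setminus\{0\}$ with $K(p,p)=1$ and separable reproducing kernel Hilbert space. Kernels that agree almost everywhere give the same POL.

Second \cite[sec.\,14]{C23}, the continuous functions $G$ with $G(1)=1$ for which $G(\fk\cdot\fp)$ is positive definite are the mixtures of the functions
\begin{equation}\label{spher}
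\frac{\sin\lambda\kappa}{\lambda\sinh\kappa}\quad(\lambda\ge0),\qquad
G_s(t):=\frac{\sinh(1-s)\kappa}{(1-s)\sinh\kappa}\quad(0\le s<1).
\end{equation}
Note that $G_s(t)\sim (2t)^{-s}/(1-s)$ as $t\to\infty$ if $s>0$.

For $\fn=L\fe$ with $L$ a Lorentz transformation, put
\[
R_\fn(k,p):=\sqrt{\epsilon(L^{-1}k)\,\epsilon(L^{-1}p)}\;K(L^{-1}k,L^{-1}p),
\]
and extend $R_\fn$ to $\fn\in V_+$ so that it is homogeneous of degree $1$. It is a Lorentz invariant function of $(\fn,k,p)$, and $R_\fn(p,p)=\fn\cdot\fp$. For $K=K[g]$ one has $R_\fn=\frac12\,\fn\cdot\fP\,g(t)$. Let $\Phi=\sqrt\epsilon\,\phi$ be continuous with compact support. By covariance, the probability density on any hyperplane with unit normal $\fn$ is the continuous function
\begin{equation}\label{rho}
\rho(\fn,\fx)=(2\pi)^{-3}\iint R_\fn(k,p)\,\e^{\I\fq\cdot\fx}\,\overline{\Phi(k)}\Phi(p)\dd o(k)\dd o(p).
\end{equation}

\begin{Lem}\label{schur}
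For $s>1$ the kernel $t^{-s}$ defines a bounded operator on $L^2(\cO)$. For $0<s<1$ its compression to $\{\epsilon\le\Lambda\}$ has norm $\lesssim\Lambda^{2-2s}$.
\end{Lem}

\begin{proof}
One has $t\ge\frac14(\epsilon/\epsilon'+\epsilon'/\epsilon)$ and $t\ge\epsilon\epsilon'\sin^2(\theta/2)$. Hence the integral of $t^{-s}$ over the directions of $p$ is $\lesssim(\epsilon\epsilon')^{-1}(\epsilon/\epsilon'+\epsilon'/\epsilon)^{1-s}$ for $s>1$, and $\lesssim(\epsilon\epsilon')^{-s}$ for $s<1$. Use $\mathrm do(p)\le\epsilon'\dd\epsilon'\dd\Omega$ and Schur's test with the function $1/\epsilon$.
\end{proof}

\section{A criterion for CC}\label{secC}

Let $\fj_\fn(k,p)$ denote the gradient of $R_\fn(k,p)$ with respect to $\fn$, so that $\fa\cdot\fj_\fn$ is the derivative in the direction $\fa$. By homogeneity $\fn\cdot\fj_\fn=R_\fn$. For a causal kernel, $\fj_\fn=\frac12\fP g(t)$ does not depend on $\fn$.

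\begin{The}\label{crit}
A POL is causal if and only if it has a continuous kernel on $\R^3$ such that $\fj_\fn(k,p)$ exists, is continuous in $(\fn,k,p)$, and satisfies for all $\fn\in V_+$
\begin{itemize}
\item[\rm(i)] $\fq\cdot\fj_\fn(k,p)=0$,
\item[\rm(ii)] $\fl\cdot\fj_\fn$ is a positive definite kernel for every future-directed lightlike $\fl$.
\end{itemize}
\end{The}

\begin{proof}
In (a)--(c) we assume CC.

(a) \emph{Comparison of densities.} Let $\fn,\fn'\in\cO$ have hyperbolic distance $\alpha$. In a suitable frame both lie in the $(x_0,x_3)$-plane. Put $\fn^\perp=(n_3,0,0,n_0)$, and let $x_\perp$ range over the $(x_1,x_2)$-plane. The points $z\fn^\perp+x_\perp$ and $z'\fn'^\perp+x_\perp'$ are causally related exactly if
\[
|x_\perp-x'_\perp|^2\le2zz'\cosh\alpha-z^2-z'^2 .
\]
For $z>0$ this forces
\begin{equation}\label{slab}
\e^{-\alpha}z\le z'\le\e^\alpha z,\qquad |x_\perp-x_\perp'|\le z\sinh\alpha .
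\end{equation}
Apply CC to the cylinder $|x_\perp|\le\delta$, $0<z<\eta$, and divide by its volume. Letting $\eta\to0$ and then $\delta\to0$ gives
\begin{equation}\label{harnack}
\rho(\fn,0)\le\e^\alpha\rho(\fn',0).
\end{equation}

(b) \emph{Regularity and} (ii). Write $R_\fe(k,p)=\langle\Psi_k,\Psi_p\rangle$ with a measurable map $\Psi$ into a separable Hilbert space, and put $V\Phi=\int\Phi(p)\Psi_p\dd o$. The closure $\mathcal H$ of the range of $V$ contains almost all $\Psi_p$. We have $(2\pi)^3\rho(L\fe,0)=\|V(\Phi\circ L)\|^2$. So by \eqref{harnack} the formula $\pi(L)V\Phi=V(\Phi\circ L^{-1})$ defines a locally bounded representation $\pi$ of the Lorentz group on $\mathcal H$. It is strongly continuous, as is clear on the range of $V$.

For each $L$ one has $\pi(L)\Psi_p=\Psi_{Lp}$ for almost all $p$. By Fubini's theorem there is $p_0$ with $\pi(L)\Psi_{p_0}=\Psi_{Lp_0}$ for almost all $L$. The continuous map $L\mapsto\pi(L)\Psi_{p_0}$ is therefore right invariant under the stabilizer of $p_0$. It defines a continuous version of $\Psi$ with $\pi(L)\Psi_p=\Psi_{Lp}$ everywhere. We use this version from now on.

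Now $R_\fn(k,p)=\langle\Psi_k,A_\fn\Psi_p\rangle$, where $A_{L\fe}=\pi(L^{-1})^*\pi(L^{-1})$ and $A_\fn$ is homogeneous. By \eqref{harnack}, $A_\fn\le\e^\alpha A_{\fn'}$, so $A_\fn$ is locally Lipschitz in norm. Apply Rademacher's theorem to the matrix elements between the vectors of a countable dense set. It shows that $A$ is weakly differentiable at some $\fn_0\in\cO$. Hence $\fj_{\fn_0}$ exists and is continuous in $(k,p)$. By invariance $\fj_{L\fn_0}(Lk,Lp)=L\fj_{\fn_0}(k,p)$, so $\fj$ exists everywhere and is jointly continuous.

Let $\fa$ be a spacelike unit vector orthogonal to $\fn\in\cO$. Differentiating $\e^\alpha A_{\fn\cosh\alpha+\fa\sinh\alpha}\ge A_\fn$ at $\alpha=0$ shows that $(\fn+\fa)\cdot\fj_\fn$ is positive definite. This is (ii).

(c) \emph{Proof of} (i). Let $\fx$ and $\fn\in\cO$ lie in the $(x_0,x_3)$-plane. Let $w(\fx)$ be the probability of localization in the half hyperplane $\{\fx+z\fn^\perp+x_\perp:z>0\}$. By CC and \eqref{slab} it does not depend on $\fn$. By Plancherel's theorem its derivative in the direction $\fn^\perp$ is
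\[
-\int\rho(\fn,\fx+x_\perp)\dd^2x_\perp=-\frac1{2\pi}\int\mathrm d^2p_\perp\iint R_\fn(k,p)\,\e^{\I\fq\cdot\fx}\,\overline{\Phi(k)}\Phi(p)\,\frac{\mathrm dk_3\dd p_3}{\epsilon\epsilon'} ,
\]
where $k_\perp=p_\perp$. This is smooth in $\fx$. Equating the mixed second derivatives of $w$ for all $\Phi$ gives
\[
(\fn'^\perp\cdot\fq)\,R_\fn(k,p)=(\fn^\perp\cdot\fq)\,R_{\fn'}(k,p)\qquad(k_\perp=p_\perp),
\]
and by homogeneity $\fn,\fn'$ need not be unit vectors. For $k\ne p$ and $\fn'=\fn+\lambda\fq$ the two prefactors are equal and nonzero. So $R_{\fn+\lambda\fq}=R_\fn$. Every triple $(\fn,k,p)$ can be brought to this position by a Lorentz transformation, which proves (i).

(d) \emph{Sufficiency.} By (i) and (ii), $\fJ(\fn,\fx):=\nabla_\fn\rho(\fn,\fx)$ is divergence free in $\fx$ and lies in $\overline{V_+}$. Let $\sigma_i=\{\fn_i\cdot\fx=d_i\}$, $i=0,1$, be distinct hyperplanes with $\fn_i\in\cO$. For $0\le u\le1$ put
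\[
a(\fx)=(\fn_1-\fn_0)\cdot\fx-(d_1-d_0),\qquad\chi_u=\fn_0\cdot\fx-d_0+u\,a(\fx),\qquad \fn_u=(1-u)\fn_0+u\fn_1 ,
\]
and let $\sigma_u=\{\chi_u=0\}$. For smooth $\varphi$ with compact support in $\bigcup_u\sigma_u$, the integral of $\varphi$ against the probability distribution on $\sigma_u$ is $I(u)=\int\delta(\chi_u)\rho(\fn_u,\fx)\varphi\dd^4x$. Since $\fn\cdot\fJ=\rho$ and $\operatorname{div}\fJ=0$,
\[
\partial_u\big[\delta(\chi_u)\rho(\fn_u,\cdot)\big]=\operatorname{div}\big[a\,\delta(\chi_u)\,\fJ(\fn_u,\cdot)\big],\qquad\text{so}\qquad
I'(u)=-\int a\,\delta(\chi_u)\,\fJ^\mu\partial_\mu\varphi\dd^4x .
\]

Let $\Delta\subset\sigma_0\cap\{a<0\}$ be compact. Then $\Gamma=\Delta+\overline{V_+}$ meets $\bigcup_u\sigma_u$ in a compact subset of $\{a<0\}$. Let $\varphi$ be the convolution of $1_\Gamma$ with a mollifier supported in $-V_+$ near $0$. Then $\varphi=1$ on $\Gamma$, $\varphi$ is nondecreasing in future causal directions, and $a<0$ on its support in $\bigcup_u\sigma_u$. Thus $I'\ge0$. Shrinking the mollifier gives $T(\Delta)\le T(\Gamma\cap\sigma_1)$.

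Compact subsets of $\sigma_0\cap\{a>0\}$ are treated in the same way with past cones. The resulting subsets of $\sigma_1$ lie in $\{a<0\}$ and $\{a>0\}$ respectively, so they are disjoint. As $\sigma_0\cap\{a=0\}$ is a null set, inner regularity gives CC for all measurable $\Delta$.
\end{proof}

From now on the kernel of a causal POL means its continuous kernel.

\section{All causal kernels}\label{secK}

For $\lambda\ge0$ put
\[
\omega_\lambda(\kappa):=\frac{\cos\lambda\kappa+2\lambda\coth(\kappa/2)\sin\lambda\kappa}{1+4\lambda^2},\qquad\omega_\lambda(0):=1 .
\]
Then $\omega_0=1$, and differentiation verifies
\begin{equation}\label{abel}
-\frac1{\sinh\kappa}\,\frac{\mathrm d}{\mathrm d\kappa}\,\frac{\cos\lambda\kappa}{\cosh(\kappa/2)}=\big(\lambda^2+\tfrac14\big)\,g_{3/2}(t)\,\omega_\lambda(\kappa),
\qquad
\omega_\lambda''+\frac{2\omega_\lambda'}{\sinh\kappa}+\lambda^2\omega_\lambda=0 .
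\end{equation}
By the differential equation, $\omega_\lambda^2+\omega_\lambda'^2/\lambda^2$ decreases strictly from the value $1$ when $\lambda>0$. Hence
\begin{equation}\label{less}
|\omega_\lambda(\kappa)|<1\qquad(\lambda>0,\ \kappa>0).
\end{equation}

\begin{The}\label{class}
$K[g]$ is a causal kernel if and only if
\begin{equation}\label{rep}
g(t)=g_{3/2}(t)\int_{[0,\infty[}\omega_\lambda(\kappa)\dd\mu(\lambda)
\end{equation}
for a probability measure $\mu$. The measure is uniquely determined by $g$.
\end{The}

\begin{proof}
(a) \emph{Sufficiency.} Consider
\[
\mathfrak v(k,p)=\re\int_{S^2}\fl_e\,(\fl_e\cdot\fk)^{-3/2-\I\lambda}(\fl_e\cdot\fp)^{-3/2+\I\lambda}\,\frac{\mathrm de}{4\pi}.
\]
Its time component is clearly positive definite. The integrand is homogeneous of degree $-2$ in $\fl_e$, so $\mathfrak v$ is Lorentz covariant. It is also symmetric in $k,p$. Hence it equals $\fP$ times a function of $t$. At $k=0$ its time component is
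\[
\re\frac{\sinh(\frac12-\I\lambda)\kappa}{(\frac12-\I\lambda)\sinh\kappa}=\frac{\omega_\lambda(\kappa)}{c}=\frac{1+t}2\,g_{3/2}(t)\,\omega_\lambda(\kappa).
\]
Thus $\mathfrak v=\frac12\fP\,g_{3/2}\,\omega_\lambda$. So $K_{3/2}\,\omega_\lambda$ is positive definite, and so are all mixtures.

(b) \emph{Necessity for integrable $g$.} Let $K[g]$ be positive definite. By Lorentz invariance so is $\fn\cdot\fP\,g(t)$ for $\fn\in\overline{V_+}$. Take $\fn=(1,0,0,-1)$. Use the coordinates $(u,z)\in\R\times\R^2$ given by $\epsilon(p)+p_3=\e^u$ and $p_\perp=\e^uz$. After division by $2\e^{(u+u')/2}$, the kernel
\[
\cosh\tfrac{u-u'}2\;g\big(\cosh(u-u')+\tfrac12\e^{u+u'}|z-z'|^2\big)
\]
is positive definite. Integrate $z$ and $z'$ over a disc, divide by its area, and let the radius tend to infinity. The limit is $2\pi\e^{-u-u'}\psi(u-u')$, where
\[
\psi(\kappa)=\cosh\tfrac\kappa2\int_{\cosh\kappa}^\infty g(t)\dd t .
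\]
So $\psi$ is of positive type. By Bochner's theorem $\psi(\kappa)=\int\cos\lambda\kappa\dd\mu_0(\lambda)$ for a finite measure $\mu_0$ on $[0,\infty[$. Since $\psi(0)-\psi(\kappa)=O(\kappa^2)$, this measure has a finite second moment. Differentiating $\psi/\cosh\frac\kappa2$ and using \eqref{abel} gives \eqref{rep} with $\mu=(\lambda^2+\frac14)\mu_0$. Letting $\kappa\to0$ shows that $\mu$ has mass $1$. Conversely, integrating \eqref{rep} recovers $\psi$ as the cosine transform of $\mu/(\lambda^2+\frac14)$. This proves uniqueness.

(c) \emph{Integrability.} For every causal kernel $|g|\le1$. By \eqref{spher} and the Schur product theorem, $K[gG_{1/4}^n]$ is a causal kernel for all $n\ge0$. The function $gG_{1/4}^5$ is integrable. If $gG_{1/4}^n$ is integrable and $n\ge1$, then $|gG_{1/4}^n|\le g_{3/2}$ by (b) and \eqref{less}. So $gG_{1/4}^{n-1}=O(t^{-5/4})$ is integrable too. By descending induction $g$ is integrable.
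\end{proof}

\begin{Cor}\label{cor}
The extreme causal kernels are the $K_{3/2}\,\omega_\lambda$, $\lambda\ge0$. Every causal kernel $K\ne K_{3/2}$ satisfies $|K|<K_{3/2}$ off the diagonal. For $\lambda>0$, the kernel $K_{3/2}\,\omega_\lambda$ is not of the form $K_rG$ with $r\ge3/2$ and $G$ Lorentz invariant and positive definite.
\end{Cor}

\begin{proof}
The first two statements follow from (\ref{class}) and \eqref{less}. The second is the main result of \cite{C23}. For the third, every mixture $G$ of the functions \eqref{spher} satisfies $G\ge-\kappa/\sinh\kappa$. But $\liminf_{\kappa\to\infty}\omega_\lambda=-(1+4\lambda^2)^{-1/2}<0$, and $g_{3/2}/g_r\ge1$.
\end{proof}

\section{Normal form of a causal POL}\label{secN}

For $k\ne p$ define the symmetric bilinear form
\[
S(\fa,\fb):=\tfrac12\big[(\fa\cdot\fk)(\fb\cdot\fp)+(\fa\cdot\fp)(\fb\cdot\fk)-(t-1)\,\fa\cdot\fb\big].
\]
It satisfies $S(\fq,\fa)=0$ and $S(\fP,\fa)=\fP\cdot\fa$. It is also positive on the orthogonal complement of $\fk,\fp$. So it is positive semidefinite. For $\fn\in V_+$ put
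\[
N:=\sqrt{S(\fn,\fn)},\qquad X:=\frac{\fn\cdot\fP}{2N}.
\]
Then $4N^2=(\fn\cdot\fP)^2-(\fn\cdot\fq)^2+(\fq\cdot\fq)(\fn\cdot\fn)$, and $X$ takes all values in $]1,c]$.

We also need light-front notation. Let $\fl_\pm=(1,0,0,\mp1)$ and $p^\pm=\fl_\pm\cdot\fp$, so that $p^+p^-=1+|p_\perp|^2$. By the \emph{light-front limit} we mean $\fn=\fl_++\eta\fl_-$ with $\eta\downarrow0$. In this limit
\[
N\to\sqrt{k^+p^+},\qquad X\to\frac{k^++p^+}{2\sqrt{k^+p^+}} .
\]

\begin{Lem}\label{normal}
For every causal POL there is a real continuous function $h$ with $|h|\le1$ such that for $k\ne p$
\begin{equation}\label{nf}
R_\fn=N\,h(X,t).
\end{equation}
Moreover $|\fP\cdot\fj_\fn|\le2c$. For $X<c$ the derivative $h_X$ exists, is continuous, and satisfies
\begin{equation}\label{cur}
\fa\cdot\fj_\fn=(h-Xh_X)\,\frac{S(\fa,\fn)}N+\frac{\fa\cdot\fP}2\,h_X,\qquad |h_X|\le\frac1{c-X}.
\end{equation}
The limit $f(t):=\lim_{X\downarrow1}h(X,t)$ exists for $t>1$, and
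\begin{equation}\label{hf}
|h(X,t)-f(t)|\le4X/c .
\end{equation}
There is a rotation invariant measure $\nu$ on $\R^2$ of mass at most $1$ with
\begin{equation}\label{nu}
f\big(1+\tfrac12|Q|^2\big)=\int\e^{\I bQ}\dd\nu(b)\qquad(Q\in\R^2\setminus\{0\}).
\end{equation}
\end{Lem}

\begin{proof}
By (\ref{crit})(i), $R_\fn$ is constant on $(\fn+\R\fq)\cap V_+$, and so are $N$ and $X$. This segment contains a vector $\fn'$ orthogonal to $\fq$. After scaling to $\fn'\cdot\fP=1$, the Gram matrix of $\fk,\fp,\fn'$ is determined by $X$ and $t$. It determines the triple up to a Lorentz transformation. This gives \eqref{nf}. The function $h$ is real because $R_\fn$ is Hermitian and $N,X,t$ are symmetric in $k,p$. As $\fn$ moves along the segment to the light cone, $(\fn\cdot\fk)(\fn\cdot\fp)\to N^2$. So the Cauchy--Schwarz inequality for $R_\fn$ gives $|h|\le1$.

The line $\fP+\R\fq$ contains a future-directed lightlike $\fl$, and $(\fl\cdot\fk)(\fl\cdot\fp)=S(\fl,\fl)=4c^2$. By (\ref{crit}) and $\fj_\fn(p,p)=\fp$ we get $|\fP\cdot\fj_\fn|=|\fl\cdot\fj_\fn|\le2c$.

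The derivative of $X$ in the direction $\fP$ is $2(c^2-X^2)/N$. So $h$ is $C^1$ in $X$ for $X<c$, and the chain rule gives the formula in \eqref{cur}. For $\fa=\fP$ it reads
\[
\fP\cdot\fj_\fn=2Xh+2(c^2-X^2)h_X ,
\]
which gives the bound on $h_X$. Hence $f$ exists and is continuous. For $X\le c/2$, \eqref{hf} follows by integration. Otherwise it follows from $|h-f|\le2$.

On the surface $p^+=1$ one has $t=1+\frac12|k_\perp-p_\perp|^2$. In the light-front limit, $R_\fn$ tends there to $f(t)$ off the diagonal and to $1$ on it. So the left side of \eqref{nu}, given the value $1$ at $Q=0$, is a measurable function of positive type. By the measurable version of Bochner's theorem, \eqref{nu} holds almost everywhere. By continuity it holds for all $Q\ne0$.
\end{proof}

Taking $\fn=\fe$ in \eqref{nf}, we see that the kernel of the POL is
\begin{equation}\label{KhX}
K(k,p)=\frac{\epsilon+\epsilon'}{2\sqrt{\epsilon\epsilon'}}\;\frac{h(X,t)}X,\qquad X^{-2}=1-\frac{|k-p|^2}{(\epsilon+\epsilon')^2}.
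\end{equation}

\section{The bound by $K_{1/4}$}\label{secU}

\begin{Lem}\label{weak}
For every causal POL, $\nu(\{|b|\le\delta\})\lesssim\sqrt\delta$ for all $\delta>0$.
\end{Lem}

\begin{proof}
Take $\fn=\fe$, write $\fj_\fe=(j_0,j)$, and let $|k|=|p|=\varrho\ge1$. The variable $\tau=\sin^2(\theta/2)$ is uniformly distributed on $[0,1]$, and
\[
t=1+2\varrho^2\tau,\qquad c^2=1+\varrho^2\tau\le\epsilon^2,\qquad X^{-2}=1-\tau\varrho^2/\epsilon^2,\qquad j_0=\epsilon\,h/X .
\]
Test the positive definite kernel $j_0-ej$ on this sphere with the function $1+3ep/\varrho$, and average over $e\in S^2$. This shows that $j_0(1+3\cos\theta)-j(k+p)/\varrho$ has nonnegative mean. Substitute $j(k+p)=2\epsilon j_0-\fP\cdot\fj$, and use $|\fP\cdot\fj|\le2\epsilon$ and $0<\epsilon/\varrho-1\le1/\varrho$. We obtain
\[
\int_0^1(1-3\tau)\,\frac hX\dd\tau\ge-\frac2\varrho .
\]
By \eqref{hf}, $|h/X-\sqrt{1-\tau}\,f(t)|\le4/(\varrho\sqrt\tau)+1/\varrho$. With $f_1(y):=f(1+2y)$ and $\Lambda=\varrho^2$, it follows that
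\begin{equation}\label{key}
\int_0^1(1-3\tau)\sqrt{1-\tau}\;f_1(\Lambda\tau)\dd\tau\ge-C\Lambda^{-1/2}\qquad(\Lambda\ge1).
\end{equation}

Put $E(\Lambda)=\Lambda^{-9/4}\int_0^\Lambda f_1(y)(\Lambda-y)^{3/2}\dd y$. Then $E'(\Lambda)$ equals $-\frac34\Lambda^{-3/4}$ times the left side of \eqref{key}. So $E'\le C\Lambda^{-5/4}$ on $[1,\infty[$. Also $E\le1$ on $]0,1]$. Hence $E$ is bounded above by an absolute constant. Taking the Laplace transform of $\Lambda^{9/4}E(\Lambda)$ gives $\int_0^\infty f_1(y)\e^{-zy}\dd y\le Cz^{-3/4}$ for all $z>0$. By \eqref{nu}, $f_1(y)=\int J_0(2|b|\sqrt y)\dd\nu(b)$ with the Bessel function $J_0$. Therefore
\begin{equation}\label{laplace}
\int\e^{-|b|^2/z}\dd\nu(b)=z\int_0^\infty f_1(y)\,\e^{-zy}\dd y\le Cz^{1/4}.
\end{equation}
Take $z=\delta^2$.
\end{proof}

\begin{The}\label{upper}
There is an absolute constant $C$ such that the kernel of every causal POL satisfies $|K|\le C\,K_{1/4}$.
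\end{The}

\begin{proof}
By \eqref{KhX} we must show $|h|/X\lesssim c^{-1/2}$. This is clear for $X\ge c/4$. So fix $t$ and $X$ with $1<X\le c/4$. Let $k=0$, and choose $p$ with
\[
p^+>1,\qquad \frac{1+p^+}{2\sqrt{p^+}}=X,\qquad p^-=2t-p^+ .
\]
In the light-front limit the pair $(k,p)$ has the given invariants $X,t$. We have $X^2\le p^+\le4X^2\le t/4$ and $p^-\ge t\ge c^2$. So $\varrho:=|p_\perp|$ satisfies $\varrho^2=p^+p^--1\ge X^2c^2/2$.

Let $p_\vartheta$ be $p$ rotated by the angle $\vartheta$ about the third axis. These rotations fix $k$, $\fn$ and $\fl_\pm$. The Cauchy--Schwarz inequality for the positive definite kernels $\fl_\pm\cdot\fj_\fn$ therefore gives
\begin{equation}\label{CS}
|\fl_\pm\cdot\fj_\fn(0,p)|^2\le\int_0^{2\pi}\fl_\pm\cdot\fj_\fn(p,p_\vartheta)\,\frac{\mathrm d\vartheta}{2\pi}.
\end{equation}
The pair $(p,p_\vartheta)$ has invariants $t'=1+\varrho^2(1-\cos\vartheta)$ and $X'\to1$. For this pair $S(\fl_\pm,\fn)/(Np^\pm)$ tends to
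\[
\varsigma_+=1,\qquad\varsigma_-=\frac{1+\varrho^2\cos\vartheta}{1+\varrho^2}.
\]
The ratio $\fl_\pm\cdot\fj_\fn(p,p_\vartheta)/p^\pm$ has modulus at most $1$. By \eqref{cur} its limit points are $\varsigma_\pm f(t')+O(t'^{-1/2})$, an estimate that is trivial for bounded $t'$. The mean of $t'^{-1/2}$ over $\vartheta$ is $\lesssim\varrho^{-1}\log\varrho$.

By \eqref{nu} and the addition theorem for Bessel functions, the means of $f(t')$ and $f(t')\cos\vartheta$ are $\int J_0(\varrho|b|)^2\dd\nu$ and $\int J_1(\varrho|b|)^2\dd\nu$. Both integrands are $\lesssim\min(1,1/(\varrho|b|))$. By (\ref{weak}) both integrals are $\lesssim\varrho^{-1/2}$. Thus the upper limit of the right side of \eqref{CS} is $\lesssim p^\pm\varrho^{-1/2}$.

Evaluate the left side of \eqref{CS} by \eqref{cur}. For the two signs we obtain
\[
|h|\lesssim\varrho^{-1/4},\qquad\Big|(h-Xh_X)\,\varsigma+\frac{1+p^-}{2\sqrt{p^-}}\,h_X\Big|\lesssim\varrho^{-1/4}.
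\]
Here $\varsigma=\lim S(\fl_-,\fn)/(N\sqrt{p^-})$, and $|\varsigma|\le1$ because $S$ is positive semidefinite. Since $(1+p^-)/(2\sqrt{p^-})-X\ge c/4$, it follows that
\[
|h|\lesssim(Xc)^{-1/4},\qquad|h_X|\lesssim c^{-1}(Xc)^{-1/4}\qquad(1<X\le c/4).
\]
Use the first estimate at $X=c/4$ and integrate the second from $X$ to $c/4$. The result is $|h|\lesssim c^{-1/2}$.
\end{proof}

\section{Causal POL without a covariant current}\label{secE}

Put $g_*(t):=\kappa\,\e^{-6\kappa}/\sinh\kappa$. The square root below is that of the Terno--Moretti kernel, and it equals $N/\sqrt{\epsilon\epsilon'}$ at $\fn=\fe$.

\begin{The}\label{examples}
Let $1/4<s<1/2$. For all sufficiently small $\beta>0$,
\[
K^{(s)}(k,p):=(1-\beta)\,K[g_*](k,p)+\beta\,\sqrt{\frac12\Big(1+\frac{1+kp}{\epsilon\epsilon'}\Big)}\;G_s(t)
\]
is the kernel of a causal POL. For every $r>s$ the ratio $K^{(s)}/K_r$ is unbounded. In particular $K^{(s)}$ is not a causal kernel, and the exponent in $(\ref{upper})$ is optimal.
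\end{The}

\begin{proof}
The kernel is continuous, rotation invariant and normalized, and
\[
R_\fn=\tfrac12(1-\beta)\,\fn\cdot\fP\,g_*(t)+\beta N G_s(t).
\]
This is smooth in $\fn$ and satisfies (\ref{crit})(i). By \eqref{KhX} the ratio $K^{(s)}/K_r$ tends to $((1-\beta)g_*+\beta G_s)/g_r$ as $X\downarrow1$ at fixed $t$. This is unbounded in $t$ for $r>s$.

By invariance it remains to prove (\ref{crit})(ii) for $\fn=\fe$ and one $\fl=\fl_e$. Positive definiteness of $K^{(s)}$ then follows from $R_\fe=\frac12(\fl_e+\fl_{-e})\cdot\fj_\fe$. The kernel $\fl\cdot\fj_\fe$ is real symmetric, so we test it with real $\varphi\in C_c^\infty(\cO)$.

Let $\triangle$ be the Laplacian of $\cO$, and recall that $-\triangle\ge1$. For $\lambda>0$, the inverse of $-\triangle-1+\lambda^2$ has the kernel $\e^{-\lambda\kappa}/(4\pi\sinh\kappa)$. The function $Y(p)=\fl\cdot\fp$ satisfies $|\nabla Y|=Y$ and $\triangle Y^a=a(a+2)Y^a$. Put $M=-\triangle+35$, and let $\|\cdot\|_Y$ be the norm of $L^2(Y\mathrm do)$.

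(a) \emph{The first term.} Differentiating the resolvent in $\lambda$ shows that $g_*$ is the kernel of $48\pi M^{-2}$. So the quadratic form of $\frac12\,\fl\cdot\fP\,g_*$ is $48\pi\langle Y\varphi,z\rangle$, where $z=M^{-2}\varphi$. This function and its derivatives decay like $\kappa\,\e^{-7\kappa}$, so we may integrate by parts:
\begin{align*}
\langle Y\varphi,z\rangle&=\|Mz\|_Y^2-\int Mz\,\big(2\nabla Y\nabla z+3Yz\big)\dd o,\\
\int Yz\,Mz\dd o&=\|\nabla z\|_Y^2+\tfrac{67}2\|z\|_Y^2 .
\end{align*}
The second identity gives $\|z\|_Y\le\|Mz\|_Y/33$ and $\|\nabla z\|_Y\le\|Mz\|_Y/\sqrt{33}$. As $2/\sqrt{33}+3/33<1/2$, the first gives
\begin{equation}\label{base}
\langle Y\varphi,z\rangle\ge\tfrac12\|M^{-1}\varphi\|_Y^2 .
\end{equation}

(b) \emph{The second term.} Use the ball coordinates $x=k/(1+\epsilon)$ and $y=p/(1+\epsilon')$, and regard vectors as imaginary quaternions. For $\fa=(a_0,a)$ put
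\[
D_\fa=\frac{a_0(1+\bar xy)-\bar xa-\bar ay}{\sqrt{(1-|x|^2)(1-|y|^2)}},\qquad
v(p)=\frac{e-y}{\sqrt{1-|y|^2}},\qquad U(x,y)=\frac{1+\bar xy}{|1+\bar xy|}.
\]
(The kernel $D$ is the Dirac current.) Then $D_\fl=\overline{v(k)}\,v(p)$ and $|v|^2=Y$. Hence the quadratic forms $|D_\fa|^2$ and $S(\fa,\fa)$ agree on the light cone. At $\fa=\fe$ both equal $\frac12(1+\epsilon\epsilon'+kp)$. So they coincide. At $\fn=\fe$, the derivative of $N$ in the direction $\fl$ is therefore
\[
\frac{S(\fl,\fe)}N=\re\big(D_\fl\,\overline U\big)=\re\big(v(k)\,U\,\overline{v(p)}\big).
\]
With $F=\bar v\varphi$, the quadratic form of the second term is $\beta\re\iint\overline{F(k)}\,UG_s\,F(p)\dd o\dd o$. By (\ref{garding}) in the appendix, this is at least $-C\beta\|\cL^{-1}F\|^2$, where $\cL=-\triangle-s(2-s)$.

Since $|e-y|\ge1-|y|$, one has $|v|+|\nabla v|+|\triangle v|\lesssim Y^{1/2}$. Since $\cL\ge(1-s)^2$, the operators $\cL^{-1}$, $\nabla\cL^{-1}$ and $\triangle\cL^{-1}$ are bounded on $L^2(\cO)$. By the product rule, $Y^{-1/2}Mv\cL^{-1}$ is bounded. Its adjoint maps $Y^{1/2}M^{-1}\varphi$ to $\cL^{-1}F$. Hence $\|\cL^{-1}F\|\lesssim\|M^{-1}\varphi\|_Y$.

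Together with \eqref{base}, the form of $\fl\cdot\fj_\fe$ is at least $\big(24\pi(1-\beta)-C\beta\big)\|M^{-1}\varphi\|_Y^2$. This is nonnegative for small $\beta$.
\end{proof}

\section{Localization in small balls}\label{secB}

Let $B_\delta$ be an open ball of radius $\delta\le1$ in a spacelike hyperplane.

\begin{The}\label{balls}
\begin{itemize}
\item[\rm(a)] Every causal POL satisfies $\|T(B_\delta)\|\le C\sqrt\delta$ with an absolute constant $C$. So no causal POL is separated.
\item[\rm(b)] For the POL with kernel $K^{(s)}$, $1/4<s<1/2$, one has $\inf_\delta\delta^{-2s}\|T(B_\delta)\|>0$. So the exponent in {\rm(a)} is optimal.
\item[\rm(c)] Every POL with a causal kernel satisfies $\|T(B_\delta)\|\le C\delta^2$. The POL with kernel $K_{3/2}$ satisfies $\|T(B_\delta)\|\ge1-(1+2\delta)\e^{-2\delta}=2\delta^2+O(\delta^3)$.
\end{itemize}
\end{The}

\begin{proof}
\emph{Upper bounds.} By (\ref{upper}) and (\ref{cor}), $|K|\lesssim K_r$ with $r=1/4$ in (a) and $r=3/2$ in (c). By covariance let $B_\delta\subset\R^3$ be centered at $0$. Choose a Schwartz function $w\ge1_{B_1}$ whose Fourier transform is supported in the unit ball. Integrating the density against $w(x/\delta)$ gives
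\[
\langle\phi,T(B_\delta)\phi\rangle\lesssim\delta^3\iint_{|k-p|\le1/\delta}K_r(k,p)\,|\phi(k)|\,|\phi(p)|\dd^3k\dd^3p .
\]
As $T(B_\delta)\ge0$, it suffices to treat separately unit vectors $\phi$ supported in $|p|\le2/\delta$ and in $|p|\ge2/\delta$.

In the first case the integral is at most $\iint\frac12(\epsilon+\epsilon')g_r(t)|\Phi(k)||\Phi(p)|\dd o\dd o$. By (\ref{schur}) this is $\lesssim\delta^{-5/2}$ for $r=1/4$, and $\lesssim\delta^{-1}$ for $r=3/2$.

In the second case $2/3\le|k|/|p|\le3/2$ on the domain of integration. So $K_r\lesssim(1+|Q|^2)^{-r}$, where $Q$ is the component of $p$ orthogonal to $k$. By Schur's test the integral is $\lesssim\delta^{-1}\int_{|Q|\le1/\delta}(1+|Q|^2)^{-r}\dd^2Q$. This is again $\lesssim\delta^{-5/2}$, respectively $\lesssim\delta^{-1}$. Both upper bounds follow.

\emph{Lower bounds.} For $K^{(s)}$ one has $f=(1-\beta)g_*+\beta G_s$, and for $K_{3/2}$ one has $f=g_{3/2}$. In both cases $\nu$ has mass $1$, and
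\[
K(k+\Lambda e_3,\,p+\Lambda e_3)\to f\big(1+\tfrac12|k_\perp-p_\perp|^2\big)\qquad(\Lambda\to\infty).
\]
Consider the states $\phi(\cdot-\Lambda e_3)$. By L\'evy's continuity theorem their position distributions converge weakly. The limit is the convolution of $|\mathcal F^{-1}\phi|^2$ with $\nu$, where $\mathcal F$ is the Fourier transformation and $\nu$ is placed in the plane $x_3=0$. Concentrating $\mathcal F^{-1}\phi$ at the origin gives
\[
\|T(B_\delta)\|\ge\nu(\{|b|<\delta\}).
\]
For $K_{3/2}$ the left side of \eqref{nu} is $(1+|Q|^2/4)^{-3/2}$. So $\mathrm d\nu=\frac2\pi\e^{-2|b|}\dd^2b$, which proves (c). For $K^{(s)}$, the identity in \eqref{laplace} shows that $\int\e^{-|b|^2/z}\dd\nu$ is asymptotic to a positive multiple of $z^s$ as $z\downarrow0$. By Karamata's Tauberian theorem \cite[XIII.5]{F}, $\nu(\{|b|<\delta\})$ is asymptotic to a positive multiple of $\delta^{2s}$. This proves (b).
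\end{proof}

\section{Discussion}\label{secD}

For mass $m$, the operator $T(\Delta)$ is unitarily equivalent to the operator for mass $1$ and the region $m\Delta$ \cite[sec.\,18]{C23}. So (\ref{balls})(a) reads $\|T(B_\delta)\|\le C\sqrt{m\delta}$. Covariance and CC alone thus prevent the localization of a scalar boson in a ball much smaller than its Compton wavelength. This contrasts with the causal localization of the Dirac electron, which is separated \cite{C17,CDM26}.

The kernel $K_{3/2}$ is the greatest causal kernel, but it does not give the best causal POL on small balls. By (\ref{balls})(b),(c), the POL with kernel $K^{(s)}$ admits larger probabilities in all sufficiently small balls than any POL with a causal kernel. Its density at a point depends nonlinearly on the normal of the hyperplane. We make no claim that it extends to curved achronal regions.

We have not determined the best constants in (\ref{upper}) and (\ref{balls}), nor whether a single causal POL attains the exponent $1/4$.

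\appendix
\section{The lower bound used in section \ref{secE}}

Let $1/4<s<1/2$, $\cL=-\triangle-s(2-s)$, and $\mathcal K(k,p)=U(x,y)\,G_s(t)$. Represent quaternions by $2\times2$ matrices, so that $\bar xy=(\boldsymbol\sigma x)(\boldsymbol\sigma y)$ with the Pauli matrices $\boldsymbol\sigma$. Then $\mathcal K$ is a Hermitian kernel. The quaternionic inequality of section \ref{secE} follows from the next lemma, applied to the two columns of $F$.

\begin{Lem}\label{garding}
$\langle F,\mathcal KF\rangle\ge-C\,\|\cL^{-1}F\|^2$ for all $F\in C_c^\infty(\cO,\C^2)$, where $C$ depends only on $s$.
\end{Lem}

\begin{proof}
For $\xi,\zeta\in S^2$ let $\tau=(1-\xi\zeta)/2$. Define the kernels
\[
\mathcal B=\cL_k\cL_p\mathcal K,\qquad
\mathcal C(k,\zeta)=\cL_k\big[U(x,\zeta)\,(\fl_\zeta\cdot\fk)^{-s}\big],\qquad
\mathcal A(\xi,\zeta)=U(\xi,\zeta)\,\tau^{-s}.
\]
We estimate the three integral operators, and then decompose the form of $\mathcal K$ in terms of them.

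(a) \emph{$\mathcal B$ is bounded on $L^2(\cO,\C^2)$.} One has
\[
G_s(t)=\int_{S^2}(\fl_e\cdot\fk)^{s-2}(\fl_e\cdot\fp)^{-s}\,\frac{\mathrm de}{4\pi}.
\]
So $G_s$ is annihilated by $\cL_k$ and $\cL_p$, and $\nabla_kG_s$, $\nabla_pG_s$, $\nabla_k\nabla_pG_s$ are $O(G_s)$. Consequently, in each term of $\mathcal B$ the factor $U$ is differentiated once or twice in each variable.

Euclidean derivatives of $U$ of order $n$ are $O(|1+\bar xy|^{-n})$. Also $|1+\bar xy|\ge\max(1-|x|,1-|y|)$. Hence the hyperbolic derivatives of $U$ that occur are
\[
\lesssim\frac{(1-|x|)(1-|y|)}{|1+\bar xy|^2}\lesssim\frac1{\tilde t},\qquad\tilde t:=\epsilon\epsilon'+kp .
\]
Thus $|\mathcal B|\lesssim t^{-s}\,\tilde t^{-1}\le t^{-1-s}+\tilde t^{-1-s}$. The reflection $p\mapsto-p$ turns $\tilde t$ into $t$, so (\ref{schur}) applies to both terms.

(b) \emph{The spectrum of $\mathcal A$.} Write $L^2(S^2,\C^2)=\bigoplus_{l\ge0}\mathcal E_l$, where $\mathcal E_l$ has total angular momentum $l+\frac12$. It consists of two irreducible subspaces of dimension $2l+2$. They have orbital degrees $l$ and $l+1$, and multiplication by $\boldsymbol\sigma\zeta$ exchanges them. Now $\mathcal A=\frac12\big(1+(\boldsymbol\sigma\xi)(\boldsymbol\sigma\zeta)\big)\,w(\tau)$ with $w(\tau)=\tau^{-s}(1-\tau)^{-1/2}$. So $\mathcal A$ acts on $\mathcal E_l$ as the scalar $2\pi b_l$, where
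\[
b_l=a_l+a_{l+1},\qquad a_l=\int_0^1w(\tau)P_l(1-2\tau)\dd\tau .
\]

Multiply $\tau(1-\tau)w'=\big(\frac12\tau-s(1-\tau)\big)w$ by $P_l(1-2\tau)$ and integrate by parts. The Legendre recurrences give
\[
\alpha_la_{l+1}-\alpha'_la_{l-1}+(\tfrac12-s)(2l+1)a_l=0,\qquad\alpha_l=(l+1)(l+\tfrac32-s),\quad\alpha'_l=l(l-\tfrac12+s).
\]
Terms with the factor $\alpha'_0=0$ are omitted. As $\alpha_l-\alpha_l'=(\frac32-s)(2l+1)$, this says $(2l+1)a_l=\alpha_lb_l-\alpha'_lb_{l-1}$. In particular $b_0>0$. Substituting into $b_l=a_l+a_{l+1}$ yields
\[
\frac{\alpha_{l+1}}{2l+3}\,b_{l+1}=\Big(1-(1-s)\frac{4(l+1)^2}{4(l+1)^2-1}\Big)b_l+\frac{\alpha'_l}{2l+1}\,b_{l-1}.
\]
The bracket is at least $(4s-1)/3>0$. So all $b_l$ are positive.

Next write $w=\tau^{-s}+(1-\tau)^{-1/2}+w_1$. The first two terms contribute $(s)_l/(1-s)_{l+1}$ and $(-1)^l/(l+\frac12)$ to $a_l$. The third contributes $O(l^{-2})$ by Legendre's equation, because $\tau(1-\tau)w_1'$ vanishes at both endpoints and has an integrable derivative. Hence $b_l\sim2\,l^{2s-2}\,\Gamma(1-s)/\Gamma(s)$. Together with positivity, this gives
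\begin{equation}\label{bl}
b_l\gtrsim(l+1)^{2s-2}\ge(l+1)^{-3/2}.
\end{equation}

(c) \emph{$\|\mathcal C\psi\|^2\lesssim\langle\psi,\mathcal A\psi\rangle$.} The function $(\fl_\zeta\cdot\fk)^{-s}=(1-|x|^2)^s|\zeta-x|^{-2s}$ is annihilated by $\cL$. As in (a), it follows that
\[
|\mathcal C(k,\zeta)|\lesssim m_\zeta(k):=\frac{(1-|x|)^{1+s}}{|\zeta+x|\,|\zeta-x|^{2s}} .
\]
Since $|\zeta\pm x|\ge1-|x|\gtrsim1/\epsilon$, a derivative in $\zeta$ costs at most a factor $O(\epsilon)$. Also $m_{\zeta'}$ is comparable to $m_\zeta$ when $\epsilon|\zeta-\zeta'|\le1$. Treating this case and the opposite one separately gives
\[
|\mathcal C(k,\zeta)-\mathcal C(k,\zeta')|\lesssim(\epsilon|\zeta-\zeta'|)^{1/4}\big(m_\zeta(k)+m_{\zeta'}(k)\big).
\]
As $s<1/2$, the integral of $m_\zeta^2$ over the directions of $k$ is $\lesssim\epsilon^{-2-2s}\log2\epsilon$. As $s>1/4$, this implies $\int\epsilon^{1/2}m_\zeta^2\dd o<\infty$. So $\zeta\mapsto\mathcal C(\cdot,\zeta)$ is H\"older continuous of order $1/4$ with values in $L^2(\cO)$.

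Let $\mathcal C_l$ be its spherical harmonic component of degree $l$, and let $\|\mathcal C_l\|_2$ be the Hilbert--Schmidt norm. Averaging the squared H\"older estimate over all pairs $\zeta,\zeta'$ at angle $\theta$ gives
\[
\sum_l\big(1-P_l(\cos\theta)\big)\|\mathcal C_l\|_2^2\lesssim\theta^{1/2}.
\]
For $l\ge1$ choose $\theta\le\pi/l$ with $P_l(\cos\theta)=0$. This shows $\|\mathcal C_l\|_2^2\lesssim(l+1)^{-1/2}$.

The operator $\mathcal C$ intertwines the actions of $SU(2)$. So it maps the $\mathcal E_l$ to mutually orthogonal subspaces, and each of its singular values on $\mathcal E_l$ has multiplicity at least $2l+2$. Therefore
\[
\|\mathcal C|_{\mathcal E_l}\|^2\le\frac{\|\mathcal C_l\|_2^2+\|\mathcal C_{l+1}\|_2^2}{2l+2}\lesssim(l+1)^{-3/2}.
\]
The claim follows from \eqref{bl}.

(d) \emph{Green's formula.} Use geodesic polar coordinates $(r,\zeta)$ about $\fe$. Put $u=\cL^{-1}F$, the convolution of $F$ with $\e^{-(1-s)\kappa}/(4\pi\sinh\kappa)$. There is a continuous function $\psi$ on $S^2$ such that, uniformly as $r\to\infty$,
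\[
\e^{(2-s)r}u\to\tfrac2{1-s}\,\psi,\qquad\e^{(2-s)r}\partial_ru\to-(2-s)\tfrac2{1-s}\,\psi .
\]
Let $W$ be smooth and matrix valued with $\cL W\in L^2(\cO)$. Suppose that $\e^{sr}W\to W^\infty$ and $\e^{sr}\partial_rW\to-sW^\infty$ in $L^1(S^2)$. Green's formula on large balls gives
\begin{equation}\label{green}
\int WF\dd o=\int(\cL W)\,u\dd o+\int_{S^2}W^\infty\psi\dd\zeta .
\end{equation}

We apply \eqref{green}, or its adjoint, to three families of functions.
\begin{itemize}
\item For fixed $k$, the function $p\mapsto\mathcal K(k,p)$ has boundary value $U(x,\zeta)(\fl_\zeta\cdot\fk)^{-s}/(1-s)$.
\item For fixed $p$, the function $k\mapsto\cL_p\mathcal K(k,p)$ has boundary value $\mathcal C(p,\xi)^*/(1-s)$.
\item For fixed $\zeta$, the function $k\mapsto U(x,\zeta)(\fl_\zeta\cdot\fk)^{-s}$ has boundary value $\mathcal A(\xi,\zeta)$.
\end{itemize}
In the first two cases $U$ is smooth on the closed ball in the free variable, and the limits follow from the explicit form of $G_s$. In the third case the limits hold pointwise for $\xi\ne\pm\zeta$, with the integrable majorant $C\tau^{-s}$. Apply \eqref{green} first in $p$ and then in $k$. All integrals converge absolutely by (a) and (c), and we obtain
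\[
\langle F,\mathcal KF\rangle=\langle u,\mathcal Bu\rangle+\frac1{1-s}\Big(2\re\langle u,\mathcal C\psi\rangle+\langle\psi,\mathcal A\psi\rangle\Big).
\]
By (a) the first term is at least $-C\|u\|^2$. By (c) the bracket is at least
\[
\langle\psi,\mathcal A\psi\rangle-C\|u\|\langle\psi,\mathcal A\psi\rangle^{1/2}\ge-\tfrac14C^2\|u\|^2 .\qedhere
\]
\end{proof}

\end{document}
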